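# Self-Averaging of the Generalized Dimensions of Critical Power Law Band Matrices at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The state-to-state fluctuations of the generalized dimensions are studied rigorously in the critical power law band random matrix model, for any fixed bandwidth and both symmetry classes. The correlation dimension, like every $D_q$ with $q>0$, $q\ne1$, is proved to concentrate around a nonrandom function of energy and size. Its width is at most of order $\ln\ln N/\ln N$ on average over successive doublings of $N$. The information dimension concentrates at every large size and is bounded away from zero. The critical states are therefore delocalized however narrow the band is.

---

Eigenstates at the Anderson transition are expected to be multifractal [1]. For a normalized state $\psi$ on $N$ sites, the inverse participation numbers and the generalized dimensions are

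$$I_q=\sum_x|\psi(x)|^{2q},\qquad D_q(\psi)=\frac{\ln I_q}{(1-q)\ln N}.\tag{1}$$

The case $q=2$ is the correlation dimension, and the limit $q\to1$ is the information dimension. These numbers can characterize a critical point only if their fluctuations vanish as $N$ grows.

Parshin and Schober [2] concluded from simulations of the three dimensional Anderson model that the distribution of $D_2$ stays broad. Evers and Mirlin [3] argued that the distribution of $\ln I_2$ only shifts with $N$. For power law band matrices [4] they derived this from a $\sigma$-model at large bandwidth and from Levitov's renormalization [5] at small bandwidth. Simulations support their view [3,6]. Varga [7] reconciled the two pictures. Taking the scale invariance as input, he inferred that the distribution of $D_2$ tends to a $\delta$-function, and he examined its narrowing numerically up to $N=2048$.

To our knowledge none of this has been proved for the matrices themselves. Fyodorov, Kupiainen and Webb [8] analyzed rigorously the approximate recursion proposed for small bandwidth. Fan, Yang and Yin [9] bounded localization lengths from below, including at the critical exponent, where they need a bandwidth of at least $N^\varepsilon$. The transition in the hierarchical version of the model has been established away from its critical point [10]. Multifractal scaling has been proved for measures associated with point-like scatterers [11].

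In the present work we prove self-averaging at every fixed bandwidth. We assume no scaling hypothesis and use no small parameter.

We take the ensemble of [7] with periodic boundary conditions. The sites form a ring of length $N$, and $|x-y|$ is the distance along it. The matrix $H$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$, with independent real and imaginary parts of equal variance). Its entries are independent centered Gaussians, up to symmetry, with

$$\mathbb E|H_{xy}|^2=s(|x-y|),\qquad s(0)=\frac1\beta,\qquad s(r)=\frac{1}{2[1+(r/b)^2]}\quad(r\ge1).\tag{2}$$

Fix any $b>0$ and any bounded energy interval $J$ of positive length. We pool the eigenpairs $(\lambda_\alpha,\psi_\alpha)$ with $\lambda_\alpha\in J$ over the ensemble, so that

$$\langle F\rangle=\frac{\mathbb E\sum_{\lambda_\alpha\in J}F(\lambda_\alpha,\psi_\alpha)}{\mathbb E\,\#\{\lambda_\alpha\in J\}},$$

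and write $\mathcal P_N$ for the corresponding probability. Positive constants $c,C$ depend only on $b,\beta,J,q$, and $N$ is large.

**Theorem 1.** Let $q>0$, $q\neq1$. There are nonrandom $\tilde D_q(N,E)$ and $w_N>0$ such that, for all $u\ge1$ and $n\ge2$,

$$\mathcal P_N\Big(|D_q(\psi)-\tilde D_q(N,\lambda)|>\frac{u\,w_N}{\ln N}\Big)\le\frac C{\sqrt u},\qquad \frac1n\sum_{j=2}^n w_{2^j}\le C\ln n.\tag{3}$$

In particular, among the sizes $N=2^j$ with $n/2\le j\le n$, all but $C\varepsilon^{-3}\ln n$ satisfy $\mathcal P_N(|D_2-\tilde D_2|>\varepsilon)\le C\varepsilon$.

**Theorem 2.** There is a nonrandom $\tilde D_1(N,E)\le1$ such that, for every large $N$,

$$\Big\langle\sum_x|\psi(x)|^2\,\Big|\frac{\ln|\psi(x)|^2}{\ln N}+\tilde D_1(N,\lambda)\Big|\Big\rangle\le C\Big(\frac{\ln\ln N}{\ln N}\Big)^{1/3}.\tag{4}$$

**Theorem 3.** For every $E\in J$ and every large $N$, $\tilde D_1(N,E)\ge c>0$.

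Thus a typical state has almost all of its weight on $N^{\tilde D_1+o(1)}$ sites, each of intensity $N^{-\tilde D_1+o(1)}$. In particular $D_1(\psi)-\tilde D_1\to0$ and $I_2\to0$ in probability. We first collect some standard bounds and prove three lemmas, and then take the theorems in order.

Let $G=(H-z)^{-1}$ with $z=E+\mathrm i\eta$, $\eta\ge0$. Let $e_x$ be the unit vector at $x$ and $\mu_x$ its spectral measure. For $\eta>0$ put $\rho_x=\operatorname{Im}G_{xx}=\eta\|Ge_x\|^2$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\hat u=u/\|u\|$. For nonnegative random variables we write

$$X\prec Y\quad\text{if}\quad\mathbb P\big(X>(t\ln N)^CY\big)\le1/t\ \text{ for all }t\ge2,$$

with $C$ uniform in all free parameters. We write $X\approx Y$ if also $Y\prec X$. The relation $\prec$ is transitive, respects sums and products, and implies $\mathbb E\ln_+(X/Y)\le C\ln\ln N$.

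We begin with spectral averaging [12]. For real $E$ write $1/G_{xx}=H_{xx}-E-\Sigma_x(E)$, and let $\phi_E$ be the normalized vector $G(E)e_x$. Neither $\Sigma_x$ nor the direction of $\phi_E$ depends on $H_{xx}$. The vector $\phi_E$ is an eigenvector when $H_{xx}=E+\Sigma_x(E)$, and $d\lambda_\alpha/dH_{xx}=|\psi_\alpha(x)|^2$. If $\varpi$ is the density of $H_{xx}$, averaging over this entry alone therefore gives

$$\mathbb E_x\sum_\alpha|\psi_\alpha(x)|^2F(\lambda_\alpha,\psi_\alpha)=\int dE\,\varpi(E+\Sigma_x(E))\,F(E,\phi_E).\tag{5}$$

This has three consequences. The first two also hold for the auxiliary matrices below that retain the diagonal of $H$.

First, $\mathbb E_x\mu_x$ has a bounded density. Hence $\mathbb E_x\rho_x\le C$, and the distance from $E$ to the spectrum is $\succ1/N$. With $|G|=(G^*G)^{1/2}$ we also have $\mathbb E\,|G(E+\mathrm i/N)|_{xx}\le C\ln N$. For any $\eta\geq0$ and any nonrandom positive diagonal matrix $a$ it follows that

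$$\|aGa\|_1\le\operatorname{Tr}\,a|G|a\prec1\qquad\text{if }\operatorname{Tr}a^2\le C\ln N.\tag{6}$$

Second, for a set $I$ of sites put $n_I=\eta\sum_{y\in I}\rho_y$. Changing one diagonal entry changes $G$ by a rank one matrix of norm at most $2/\eta$, so it changes $n_I$ by at most 2. Averaging over $H_{yy}$ as in [13] gives $\mathbb En_I^{m+1}\le C\eta|I|\,\mathbb E(n_I+4)^m$. Thus

$$\mathbb En_I^m\le C_m(1+\eta|I|)^m.\tag{7}$$

Third, the density of states $\mathbb E\,\varpi(E+\Sigma_0(E))$ is bounded below on bounded intervals. It suffices to show that $\Sigma_0(E)$ is tight, uniformly in $N$ and $E$. Write $H_{y0}=\sqrt{s(|y|)}\,g_y$. Then

$$\Sigma_0=\langle g,A^{-1}g\rangle,\qquad A_{yy'}=\frac{(H-E)_{yy'}}{\sqrt{s(|y|)s(|y'|)}}\quad(y,y'\neq0),$$

and the mean of $|\Sigma_0|$ over $g$ is at most $\|A^{-1}\|_1$. By (5), the mean number of eigenvalues of $A$ in $[-t,t]$ is at most $\sum_y\min(1,Cts(|y|))\le C\min(t,\sqrt t)$. So with probability $1-C\varepsilon$ none lies in $[-\varepsilon,\varepsilon]$. The eigenvalues outside this interval contribute at most $C\ln(2/\varepsilon)$ to $\|A^{-1}\|_1$ on average, which proves tightness. Together with (6), the same representation gives $1/|G_{00}(E)|\prec1$.

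In particular $\mathbb E\,\#\{\lambda_\alpha\in J\}\ge cN$. From now on $\phi_E$ refers to $x=0$. For rotation invariant $F\ge0$, Eq. (5) yields

$$\langle F\rangle\le C\int_J\mathbb E\,F(E,\phi_E)\,dE.\tag{8}$$

Next we control a Gaussian part of $H$ without expanding in it. Let $U=\sum_\gamma g_\gamma X_\gamma$, where the $g_\gamma$ are independent standard normal variables and the $X_\gamma$ are mutually orthogonal Hermitian matrices with $\|X_\gamma\|_2\le C$. Bessel's inequality and the singular value decomposition give

$$\sum_\gamma|\langle u,X_\gamma v\rangle|^2\le C\|u\|^2\|v\|^2,\qquad\Big\|\sum_\gamma X_\gamma RX_\gamma\Big\|\le C\|R\|_1.\tag{9}$$

We call $U$ *flat* on $I$ if the $X_\gamma$ are an orthonormal basis of the real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices on $I$. The first sum in (9) is then at least $\frac12\|1_Iu\|^2\|1_Iv\|^2$.

**Lemma 1.** Let $H=H_0+aUa$, with $a$ positive diagonal and $H_0$ independent of $U$, and put $R=aGa$. Let each of $u,v$ be either determined by $H_0$, or of the form $aGe_x$ or $aG^*e_x$. Then, for $\Lambda\ge1$,

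$$\mathbb P\big(|\langle u,Uv\rangle|>\tau\Lambda\|u\|\|v\|,\ \|R\|_1\le\Lambda\big)\le Ce^{-c\tau}.$$

*Proof.* Condition on $H_0$. Let $\chi$ be the function of $\|R\|_1$ that equals 1 below $\Lambda$, vanishes above $2\Lambda$ and is linear in between. Set $\chi=0$ where $G$ does not exist. Since $\partial_\gamma R=-RX_\gamma R$, we have $\|\nabla\chi\|\le C\Lambda$.

Also $\partial_\gamma u=-R'X_\gamma u$ and $\partial_\gamma v=-R''X_\gamma v$, with $R',R''\in\{0,R,R^*\}$. By (9), the gradients of $\ln\|u\|$ and $\ln\|v\|$ have norm at most $C\Lambda$ where $\chi>0$.

The vector field $f_\gamma=\chi\langle\hat u,X_\gamma\hat v\rangle$ therefore has $\|f\|\le C$ and

$$\partial_{\gamma'}f_\gamma=\kappa_{\gamma'}\langle\hat u,X_\gamma\hat v\rangle-\chi\langle R'X_{\gamma'}\hat u,X_\gamma\hat v\rangle-\chi\langle\hat u,X_\gamma R''X_{\gamma'}\hat v\rangle,$$

with $\|\kappa\|\le C\Lambda$. Decomposing $R$ into rank one terms and using (9) shows that this Jacobian has trace norm at most $C\Lambda$.

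Replace $f$ by its real or imaginary part and take $\epsilon=\pm c/\Lambda$, so that $\|\epsilon Df\|_1\le\frac12$. The map $g\mapsto g-\epsilon f(g)$ is a bi-Lipschitz bijection with Jacobian determinant at least $\frac12$. The Gaussian change of variables formula [14] reads

$$\mathbb E\big[\det(1-\epsilon Df)\,e^{\epsilon g\cdot f-\epsilon^2\|f\|^2/2}\big]=1.$$

Hence $\mathbb Ee^{\epsilon g\cdot f}\le C$. Before taking real or imaginary parts, $g\cdot f=\chi\langle\hat u,U\hat v\rangle$, so Markov's inequality proves the lemma. ∎

Because the tail is exponential, (6) and a union bound give $|\langle u,Uv\rangle|\prec\|u\|\|v\|$ simultaneously for polynomially many pairs.

**Lemma 2.** Let $H=H_0+V$. Suppose that $V$ is independent of $H_0$, has zero diagonal, and has independent centered Gaussian entries with $\mathbb E|V_{xy}|^2\le Ca_x^2a_y^2$, where $\operatorname{Tr}a^2\le C\ln N$. Let $G_0=(H_0-z)^{-1}$. Then, simultaneously for all $x,y$,

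$$\|aGe_x\|\approx\|aG_0e_x\|,\qquad|(G-G_0)_{xy}|\prec\|aG^*e_x\|\,\|aGe_y\|.$$

The first relation also holds for the adjoints.

*Proof.* Write $V=aUa$ and use $G_0-G=G_0VG=GVG_0$. Lemma 1 bounds $|(G-G_0)_{yx}|$, in the sense of $\prec$, by each of

$$\|aG_0^*e_y\|\,\|aGe_x\|\qquad\text{and}\qquad\|aG^*e_y\|\,\|aG_0e_x\|.$$

Square, multiply by $a_y^2$ and sum over $y$. By (6), $\|a(G-G_0)e_x\|$ is $\prec$ both $\|aGe_x\|$ and $\|aG_0e_x\|$. This proves the first relation, and the same argument applies at $\bar z$. The second relation follows. ∎

Lower bounds need the opposite property: the long range hopping must prevent accidental cancellations in $G$.

**Lemma 3.** Let $k$ be positive diagonal with $\operatorname{Tr}k^2\le C$ and $k_x^2k_y^2\le Cs(|x-y|)$. For real $z$, any $q>0$ and any nonrandom $\omega_{xy}\ge0$,

$$\sum_{x,y}\omega_{xy}\|kGe_x\|^{2q}\|kGe_y\|^{2q}\prec\sum_{x,y}\omega_{xy}|G_{xy}|^{2q}.$$

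*Proof.* We can split off a flat component, $H=H_0+aUa$ with $a=ck$. Put $u_x=aGe_x$. Let $p_{xy}$ be the terms on the left, normalized to sum to one. For a fixed pair $x,y$, set

$$Y=\frac{G_{xy}}{\|u_x\|\|u_y\|},\qquad T_\gamma=\langle\hat u_x,X_\gamma\hat u_y\rangle,$$

regarded as vectors in $\mathbb R^2$. Where $\chi>0$, the computations in Lemma 1 give

$$\partial_\gamma Y=-T_\gamma+\kappa_\gamma Y,\quad\|\kappa\|\le C\Lambda,\quad\|\nabla p_{xy}\|\le C\Lambda p_{xy},\quad\Big|\sum_\gamma\partial_\gamma T_\gamma\Big|\le C\Lambda.$$

Flatness and (9) give $\frac12\le\sum_\gamma|T_\gamma|^2\le C$. Consider the field

$$f_\gamma=\chi\,p_{xy}\,\frac{Y\cdot T_\gamma}{\sqrt{\epsilon^2+|Y|^2}}.$$

The Jacobian $B$ of $Y\mapsto Y/\sqrt{\epsilon^2+|Y|^2}$ is symmetric. It satisfies $B\ge\epsilon^2(\epsilon^2+|Y|^2)^{-3/2}$ and $|BY|\le1$. Therefore

$$\operatorname{div}f\le-\frac c\epsilon\,\chi\,p_{xy}1_{\{|Y|\le\epsilon\}}+C\Lambda p_{xy},\qquad|g\cdot f|\le\chi\,p_{xy}|\langle\hat u_x,U\hat u_y\rangle|.$$

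Use $\mathbb E\operatorname{div}f=\mathbb E\,g\cdot f$ and sum over $x,y$. Lemma 1 gives $\mathbb E\,\chi\max_{x,y}|\langle\hat u_x,U\hat u_y\rangle|\le C\Lambda\ln N$, so

$$\mathbb E\,\chi\sum_{x,y}p_{xy}1_{\{|Y_{xy}|\le\epsilon\}}\le C\epsilon\Lambda\ln N.$$

Take $\Lambda=(t\ln N)^C$ as in (6), and $\epsilon=c/(t\Lambda\ln N)$. With probability at least $1-1/t$, the pairs with $|Y_{xy}|>\epsilon$ then carry half of the weight $p$. This is the claim. ∎

We now prove **Theorem 1**. The idea is that a doubled system inherits the larger of the two moments of its halves, so that a broad distribution would push the mean up too fast. Dekking and Host [15] introduced this reasoning for branching random walks. An analogy between such walks and the small-$b$ recursion is discussed in [8]. Define

$$Z_N(z)=\sum_x\rho_x(z)^q,\qquad L_N(E)=\ln\big[1+Z_N(E+\mathrm i/N)\big].$$

Let $m_N(E)=\mathbb EL_N(E)$ and $\sigma_N(E)=\mathbb E|L_N(E)-m_N(E)|$. Since $\rho_x\le1/\eta$, we have $0\le L_N\le C\ln N$.

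Take two independent open chains $K_1,K_2$ of length $N$, with the variances (2) evaluated at the distance along the chain. Adding independent Gaussian entries closes each chain into a ring $H^{(i)}$ of length $N$. Adding a different set of entries joins $K_1\oplus K_2$ into a ring $\tilde H$ of length $2N$.

On each chain let $d_x=\min(x,N+1-x)$. Every added entry has variance at most $C/(d_x+d_y)^2$, so Lemma 2 applies with $a_x^2=1/d_x$. Let $G$ be the resolvent of $H^{(1)}$. Comparing both rings with the open chains gives, simultaneously for all $x$ in the first chain,

$$|\tilde\rho_x-\rho_x|\prec\|aGe_x\|^2+\|aG^*e_x\|^2.$$

Put $p_x=\rho_x^q/Z_N$. The law of $H^{(1)}$ is invariant under rotations, so under the expectation we may average $a^2$ over the ring:

$$\mathbb E\sum_xp_x\frac{\|aGe_x\|^2+\|aG^*e_x\|^2}{\rho_x}=\frac{2\operatorname{Tr}a^2}{N\eta}.$$

Consequently $\sum_xp_x|\tilde\rho_x-\rho_x|/\rho_x\prec1/(N\eta)$, uniformly in $\eta$.

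Given $t$, choose $N\eta=4(t\ln N)^C$. With probability at least $1-1/t$ the last sum is at most $\frac14$. The sites with $\tilde\rho_x\ge\rho_x/2$ then carry half of $p$, so $\tilde Z_{2N}(z)\ge2^{-q-1}Z^{(1)}_N(z)$. Changing $\eta$ by a factor $\kappa\ge1$ changes each $\rho_x$ by at most a factor $\kappa$. Hence, for $i=1$ and likewise for $i=2$,

$$Z^{(i)}_N(E+\mathrm i/N)\prec\tilde Z_{2N}(E+\mathrm i/(2N)).$$

The two small rings are independent, so $\mathbb E\max(L_N^{(1)},L_N^{(2)})\ge m_N+\sigma_N/2$. We obtain

$$m_{2N}(E)\ge m_N(E)+\tfrac12\sigma_N(E)-C\ln\ln N.\tag{10}$$

Summing over $N=2^j$ and using $0\le m_N\le C\ln N$ gives, uniformly in $E$,

$$\sum_{j=2}^n\sigma_{2^j}(E)\le Cn\ln n.\tag{11}$$

It remains to pass to individual eigenstates. Let $J'$ be $J$ enlarged by one on each side, and put

$$\xi=\ln\big(N^qI_q(\psi)\big)-m_N(\lambda),\qquad w_N=\ln\ln N+\int_{J'}\sigma_N(E)\,dE.$$

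For the lower tail, apply Lemma 3 with $k=N^{-1/2}$ and $\omega_{xy}=\delta_{y0}$. Since $\|G(E)e_x\|^2\ge N\rho_x(E+\mathrm i/N)$, it gives

$$N^qI_q(\phi_E)\succ N^{-q}\sum_x\|G(E)e_x\|^{2q}\ge Z_N(E+\mathrm i/N).$$

Also $N^qI_q\ge1$ for every unit vector. Equation (8) and Markov's inequality now yield $\mathcal P_N(\xi<-u)\le Cw_N/u$.

For the upper tail, suppose $|\lambda_\alpha-E|\le1/N$. Then $\rho_x(E+\mathrm i/N)\ge N|\psi_\alpha(x)|^2/2$. Moreover $|m_N(E)-m_N(\lambda_\alpha)|\le C$, because such a shift of $E$ changes each $\rho_x$ by a bounded factor. Thus $\xi\le L_N(E)-m_N(E)+C$.

Let $n(E)$ count the eigenvalues within $1/N$ of $E$. Equation (7), applied to the whole ring, gives $\mathbb En(E)^2\le C$. By the Cauchy–Schwarz inequality, for $u\ge2C$,

$$\mathcal P_N(\xi>u)\le C\int_{J'}\mathbb E\big[n(E)1_{\{L_N-m_N>u/2\}}\big]\,dE\le C\sqrt{w_N/u}.$$

The two tail bounds and (11) prove (3), with $\tilde D_q=(m_N-q\ln N)/[(1-q)\ln N]$. ∎

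We turn to **Theorem 2**. Here $z=E$ is real. We show that the logarithm of

$$W(E)=|\phi_E(0)|^{-2}=\|Ge_0\|^2/|G_{00}|^2$$

is close to a sum of contributions from disjoint annuli. For $1\le r\le r'\le N$ define

$$k_r(y)^2=\frac r{(r+|y|)^2},\qquad T(r,r')=\|k_{r'}Gk_r\|_2,\qquad M(r,r')=1+\sqrt{r'/r}\;T(r,r').$$

Each $k_r$ satisfies the hypotheses of Lemma 3, and

$$\sqrt{r/r'}\le k_{r'}/k_r\le\sqrt{r'/r}.\tag{12}$$

Applying (6) with $a=k_r+k_{r'}$ gives $M(r,r')\prec\sqrt{r'/r}$.

Up to constant factors $M(1,N)$ equals $1+\|Gk_1\|_2$, which exceeds $\|Ge_0\|$. Since $1/|G_{00}|\prec1$, we get $\sqrt W\prec M(1,N)$. Conversely, Lemma 3 with $k=k_1$, $q=1$ and $\omega_{xy}=\delta_{y0}$ gives $\|Gk_1\|_2|G_{00}|\prec\|Ge_0\|$. As $W\ge1$,

$$\sqrt W\approx M(1,N).\tag{13}$$

A *cut at scale* $r$ is an integer $\ell$ chosen uniformly in $[r,2r)$, independently of $H$. Its inside is $\{|y|<\ell\}$, which may be the whole ring. Its weight is

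$$a_y^2=\frac r{d_y(r+d_y)},\qquad d_y=\big||y|-\ell+\tfrac12\big|.$$

Sites on opposite sides are at least $d_x+d_y$ apart, and $d_x\le2r$ for the inner one. The entries across the cut therefore satisfy the hypotheses of Lemma 2. Directly from the definitions,

$$k_r\le Ca,\qquad\mathbb E_\ell\,a^2\le C(\ln N)\,k_r^2,\qquad a_y\le Ck_r(y)\ \text{ unless }r/2<|y|<4r.\tag{14}$$

Moreover,

$$k_{r'}\le C\sqrt{r/r'}\,k_r\ \text{ inside, if }r'\ge r;\qquad k_{r'}\le C\sqrt{r'/r}\,k_r\ \text{ outside, if }r'\le r.\tag{15}$$

Since $G$ is independent of the cut, (14) and Markov's inequality allow us to replace $k_r$ by $a$ in $T$, up to $\approx$.

The first key property is that, for $r\le r'\le r''$,

$$M(r,r'')\approx M(r,r')\,M(r',r'').\tag{16}$$

This resembles Ancona's inequality for Green functions in hyperbolic geometry [16].

For the lower bound, expand the product into four terms. The constant term is trivial, and (12) bounds the two linear terms by $M(r,r'')$. For the last term, use Lemma 3 with $k=k_{r'}$, $q=1$ and $\omega_{xy}=k_{r''}(x)^2k_r(y)^2$. It gives $T(r,r')T(r',r'')\prec T(r,r'')$.

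For the upper bound, delete the entries across a cut at scale $r'$, with weight $a$, and call the resulting resolvent $G_0$. Lemma 2 gives

$$\|k_{r''}(G-G_0)k_r\|_2\prec\|aGk_r\|_2\,\|aGk_{r''}\|_2\prec T(r,r')\,T(r',r'').$$

The matrix $G_0$ is block diagonal. Apply (15) to $k_{r''}$ in the inner block and to $k_r$ in the outer block:

$$\|k_{r''}G_0k_r\|_2\le C\sqrt{r'/r''}\,\|aG_0k_r\|_2+C\sqrt{r/r'}\,\|aG_0k_{r''}\|_2.$$

By Lemma 2 the last two norms are $\prec T(r,r')$ and $\prec T(r',r'')$, respectively. This proves (16).

The second key property is locality. For $r'\ge4r$, take independent cuts at scales $r,r'$, with weights $a,a'$. Let $G_1$ be the resolvent after deleting the entries across the first cut, and $G_2$ the resolvent after also deleting those across the second. Two applications of Lemma 2 give

$$T(r,r')\approx\|a'Ga\|_2\approx\|a'G_1a\|_2\approx\|a'G_2a\|_2.$$

By (14) and (15), $a'\le C\sqrt{r/r'}\,a$ on the innermost block of $G_2$, and $a\le C\sqrt{r/r'}\,a'$ on the outermost block. By (6) these two blocks contribute $\prec\sqrt{r/r'}$. If $G_{\mathcal A}$ denotes the block belonging to the annulus between the cuts, then

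$$M(r,r')\approx M^\circ:=1+\sqrt{r'/r}\,\|a'G_{\mathcal A}\,a\|_2.\tag{17}$$

Now put $r_j=N^{j/m}$ for $0\le j\le m$, with $m=\lfloor(\ln N/\ln\ln N)^{2/3}\rfloor$. Choose independent cuts at these scales. For the $j$th annulus let

$$\xi_j=\min\Big(\ln M_j^\circ,\ \frac{\ln N}{2m}\Big).$$

Equations (13), (16), (17) and the bound $M(r,r')\prec\sqrt{r'/r}$ imply

$$\mathbb E\Big|\ln W-2\sum_{j=1}^m\xi_j\Big|\le Cm\ln\ln N.$$

Nonadjacent $\xi_j$ are independent, so their sum has variance at most $C(\ln N)^2/m$. Define $\tilde D_1(N,E)=2\sum_j\mathbb E\xi_j/\ln N$, which lies in $[0,1]$. We conclude that

$$\mathbb E\big|\ln W(E)-\tilde D_1(N,E)\ln N\big|\le C(\ln N)^{2/3}(\ln\ln N)^{1/3},\tag{18}$$

uniformly for $E$ in bounded intervals. Equation (5) and rotation invariance turn (18) into (4). ∎

Finally we prove **Theorem 3**, which makes rigorous the delocalization predicted by Levitov [5]. Write $\rho=\rho_0$ and

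$$\Omega(z)=\rho-\eta^2|\partial_zG_{00}|^2/\rho.$$

This quantity is nonnegative by the Cauchy–Schwarz inequality, and it vanishes if $\mu_0$ is a single atom. We show that it measures the entropy produced at resolution $\eta$, and then that its mean is bounded below at every resolution.

Fix a nonzero smooth $\theta\ge0$ supported in $[-1,1]$. Put $\theta_\Delta(E)=\theta((E-E_0)/\Delta)$ and $p_\alpha=|\psi_\alpha(0)|^2$. For every realization,

$$\pi\sum_\alpha\theta_\Delta(\lambda_\alpha)\,p_\alpha\ln\frac1{p_\alpha}\ \ge\ \int_0^\Delta\frac{d\eta}\eta\int\theta_\Delta\,\Omega\,dE-C\Delta\,\rho(E_0+\mathrm i\Delta).\tag{19}$$

To prove this, shift and rescale the energy so that $E_0=0$ and $\Delta=1$, and divide $G_{00}$ by $\rho(E_0+\mathrm i\Delta)$. The weights become $p_\alpha/[\Delta\rho(E_0+\mathrm i\Delta)]\ge p_\alpha$. It thus suffices to treat a finite atomic measure with $\rho(\mathrm i)=1$.

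For $|E|\le1$ and $\eta\le1$ we then have $c\eta\le\rho\le C/\eta$, $|\partial_\eta\rho|\le\rho/\eta$ and $\int_{-1}^1\rho\,dE\le C$. Since $\rho$ is harmonic, the function $h=-\rho\ln(\eta\rho)$ satisfies

$$\nabla^2h=\Omega/\eta^2-2\,\partial_\eta\rho/\eta.$$

With $Q(\eta)=\int\theta h\,dE$, this gives

$$(\eta Q'-Q)'=\frac1\eta\int\theta\,\Omega\,dE-2\,\partial_\eta\int\theta\rho\,dE-\eta\int\theta''h\,dE.$$

Integrate over $0<\eta<1$. The last two terms and the boundary term at $\eta=1$ contribute $O(1)$. Integrating the Lorentzian at each atom gives $Q(0+)=\pi\sum_\alpha\theta(\lambda_\alpha)p_\alpha\ln(4/p_\alpha)$. Since this limit is finite, $\eta Q'\to0$ along a sequence. As $\sum_\alpha\theta(\lambda_\alpha)p_\alpha\le C$, Eq. (19) follows.

Next we claim that there is a constant $K$ such that

$$\mathbb E\,\Omega(E+\mathrm i\eta)\ge c\qquad\text{for }E\in J',\quad K/N\le\eta\le1.\tag{20}$$

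Let $K\geq1$, to be fixed below. Partition the ring into arcs $I$ with $K/\eta\le|I|\le4K/\eta$. Because the hopping decays as $1/r$, we can write $H=H_0+\epsilon\eta U$, where $\epsilon=c/K\le1$ and $U$ is a direct sum of independent flat matrices on the arcs.

Put $\Gamma=\eta G$. Then $\|\Gamma\|\le1$, $\partial_\gamma\Gamma=-\epsilon\Gamma X_\gamma\Gamma$ and $\|1_I\Gamma\|_2^2=\|\Gamma1_I\|_2^2=n_I$. For each site $x$ define

$$u=\Gamma e_x,\quad v=\Gamma^*e_x,\quad\zeta=\langle\hat v,\hat u\rangle,\quad F=u-\zeta v,\quad f_\gamma=(\Gamma-\Gamma^*)X_\gamma u.$$

We have $\|u\|^2=\|v\|^2=\eta\rho_x$ and $\mathbb E\|F\|^2=\eta\,\mathbb E\Omega$. By (9), $\|\nabla\zeta\|\le C\epsilon$. Differentiation gives

$$\partial_\gamma F=-\epsilon f_\gamma-\epsilon\,\Gamma^*X_\gamma F-v\,\partial_\gamma\zeta.$$

Take the inner product with $f_\gamma$, sum over $\gamma$, and integrate by parts on the left. With $\delta f=\sum_\gamma(g_\gamma f_\gamma-\partial_\gamma f_\gamma)$, and with (9) applied to the $\zeta$ term,

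$$\mathbb E\sum_\gamma\|f_\gamma\|^2\le C\,\mathbb E\|u\|^2+\mathbb E\Big[\|F\|\Big(\Big\|\sum_\gamma X_\gamma\Gamma f_\gamma\Big\|+\frac{\|\delta f\|}\epsilon\Big)\Big].\tag{21}$$

We sum (21) over $x$, using $\sum_x\|1_Iu\|^2=n_I$.

For the left side, let $\nu_I=\sum_{y\in I}\mu_y([E-\eta,E+\eta])$. Then $\|(\Gamma-\Gamma^*)1_I\|_2^2\ge\nu_I$ and $n_I\ge\nu_I/2$. The lower bound on the density of states gives $\mathbb E\nu_I\ge c\eta|I|$. By flatness, the left side is at least

$$\tfrac14\sum_I\mathbb E\nu_I^2\ge cKN\eta.$$

The first term on the right sums to at most $CN\eta$. These last two constants do not depend on $K$.

For the remaining terms we use the standard Gaussian divergence inequality [17],

$$\mathbb E\|\delta f\|^2\le\mathbb E\sum_\gamma\|f_\gamma\|^2+\mathbb E\sum_{\gamma,\gamma'}\|\partial_{\gamma'}f_\gamma\|^2.$$

Applying (9) on each arc gives

$$\sum_{x,\gamma}\|f_\gamma\|^2\le C\sum_In_I^2,\qquad\sum_x\Big\|\sum_\gamma X_\gamma\Gamma f_\gamma\Big\|^2\le C\sum_In_I^3,$$

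$$\sum_{x,\gamma,\gamma'}\|\partial_{\gamma'}f_\gamma\|^2\le C\sum_{I,I'}n_I\,\|1_I\Gamma1_{I'}\|_2^2\,n_{I'}\le C\sum_In_I^3.$$

The last step uses $2n_In_{I'}\le n_I^2+n_{I'}^2$. There are at most $N\eta$ arcs, so by (7) each of these sums has mean at most $C_KN\eta$. The Cauchy–Schwarz inequality in (21) now yields

$$cK\le C+C_K\sqrt{\mathbb E\,\Omega}.$$

Choosing $K$ large proves (20).

Take $E_0\in J$ and $\Delta=N^{-2/3}$, and average (19). Equation (5) bounds its left side from above and (20) bounds its right side from below, so

$$\int\theta_\Delta(E)\,\mathbb E\ln W(E)\,dE\ge c\,\Delta\ln N.\tag{22}$$

For $|E-E_0|\le\Delta$, the Gaussian laws of $H-E$ and $H-E_0$ differ by at most $C\sqrt N\Delta=o(1)$ in total variation. Since $W(E)$ is a function of $H-E$, the concentration (18) forces $\tilde D_1(N,E)=\tilde D_1(N,E_0)+o(1)$ uniformly. Equations (18) and (22) then give $\tilde D_1(N,E_0)\ge c$. ∎

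Let us return to the question raised in [2]. A distribution of $D_2$ that keeps a width of order one at fixed energy would require $w_N\ge c\ln N$ at all large sizes. Equation (3) excludes this for the ensemble (2), whatever the value of $b$. We center at the energy of each state because the small-$b$ theory [3] predicts dimensions proportional to the density of states. A single $\delta$-function over a finite energy window is therefore not expected.

Several points remain open. We have not proved that $\tilde D_q(N,E)$ converges as $N\to\infty$, that $\tilde D_1<1$, or that $\tilde D_2>0$. Theorem 1 allows a sparse set of exceptional sizes, and it falls short of the expected width $1/\ln N$ by a factor $\ln\ln N$. The proofs use periodic boundary conditions. They concern the dimensions (1), and do not address the crossing point of the box-counting histograms observed in [7].

In conclusion, the narrowing of the distribution of $D_2$, previously inferred from a scaling assumption and from simulations, is now a theorem at arbitrary coupling for all but a vanishing fraction of the doubling sizes. The same holds for every positive $q\ne1$. At every large size, the intensities that carry the weight of a state have a single nonrandom exponent, and that exponent is strictly positive.

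**References**

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] D. A. Parshin and H. R. Schober, Phys. Rev. Lett. **83**, 4590 (1999).

[3] F. Evers and A. D. Mirlin, Phys. Rev. Lett. **84**, 3690 (2000); A. D. Mirlin and F. Evers, Phys. Rev. B **62**, 7920 (2000).

[4] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).

[5] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[6] E. Cuevas *et al.*, arXiv:cond-mat/0106605; A. Mildenberger, F. Evers and A. D. Mirlin, arXiv:cond-mat/0111081.

[7] I. Varga, arXiv:cond-mat/0205375.

[8] Y. V. Fyodorov, A. Kupiainen and C. Webb, arXiv:1509.01366.

[9] J. Fan, F. Yang and J. Yin, arXiv:2604.12248.

[10] P. von Soosten and S. Warzel, arXiv:1705.00923 and arXiv:1811.10517.

[11] J. P. Keating and H. Ueberschär, arXiv:2611.08087.

[12] F. Wegner, Z. Phys. B **44**, 9 (1981); B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

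[13] J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys. **135**, 201 (2009).

[14] R. Ramer, J. Funct. Anal. **15**, 166 (1974).

[15] F. M. Dekking and B. Host, Probab. Theory Relat. Fields **90**, 403 (1991).

[16] A. Ancona, Ann. Math. **125**, 495 (1987).

[17] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006), Sec. 1.3.
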